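\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\WW}{{\mathcal W}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp asymptotics for degenerate logistic equations]{Sharp uniform-in-time asymptotics for degenerate logistic equations with fractional Laplacian}
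\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_tv-\Delta^\alpha v=av-bv^p$ in an arbitrary bounded open set, with bounded measurable $b\ge0$ and nonnegative $L^2$ data. For every $a$ between the two critical eigenvalues, the solutions stabilize exponentially with constants independent of $p$. As $p\to\infty$, they converge in the energy norm to the solution of an obstacle problem, uniformly up to $t=\infty$. We bound the relative error by a quantity computed from a linear equation, and show that the bound is attained when an interior refuge carries enough mass. This yields a necessary and sufficient condition for uniform convergence, and the exact error $(1+\beta/\alpha+o(1))\log p/p$ when $b$ vanishes to order $\beta$ at the boundary of a smooth refuge.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\BR^d$, $d\ge1$, be a nonempty bounded open set, and let $\alpha\in(0,1)$, $a>0$, $p>1$. This paper is about the behaviour, for large $p$ and large $t$, of the solution of
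\begin{equation}\label{eq.log}
\left\{\begin{array}{ll}
\partial_tv_p-\Delta^\alpha v_p=av_p-bv_p^p&\mbox{in }D\times(0,\infty),\smallskip\\
v_p=0&\mbox{in }D^c\times(0,\infty),\smallskip\\
v_p(0)=\varphi&\mbox{in }D,
\end{array}\right.
\end{equation}
where $\Delta^\alpha=-(-\Delta)^\alpha$. The function $v_p$ is the density of a population that moves by L\'evy flights, and the zero set of $b\ge0$ is a refuge in which there is no competition. For large $p$ the absorption acts as a constraint, and one is led to the obstacle problem
\begin{equation}\label{eq.obs}
\left\{\begin{array}{ll}
\max\{\partial_tv-\Delta^\alpha v-av,\ v-\II\}=0&\mbox{in }D\times(0,\infty),\smallskip\\
v=0&\mbox{in }D^c\times(0,\infty),\smallskip\\
v(0)=\varphi\wedge\II&\mbox{in }D.
\end{array}\right.
\end{equation}
Here $\II=\infty$ in the refuge and $\II=1$ elsewhere (for rough $b$, see Section \ref{sec.obs}). We write $u_p$ and $u$ for the positive steady states of \eqref{eq.log} and \eqref{eq.obs}.

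The link between growing powers and obstacle problems goes back to Boccardo and Murat \cite{BM}. For the degenerate logistic equation with the Laplacian it was established by Dancer, Du and Ma \cite{DDM} in the stationary case and by Rodrigues and Tavares \cite{RT} in the parabolic case. The work closest to ours is that of Klimsiak \cite{K1}, whose setting is the following.
\begin{enumerate}
\item[(K)] $D$ and $D_0\subset D$ are Lipschitz domains, $b$ is bounded, vanishes on $\overline D_0$ and is locally bounded away from zero in $D\setminus\overline D_0$, and $\varphi$ is bounded with $\varphi\le1$ outside $D_0$.
\end{enumerate}
He proves that $v_p\to v$ uniformly on $[\delta,T]\times D$ and in the time-integrated energy norm. For $a$ between the principal eigenvalues of $D$ and $D_0$, he also proves that $v_p(t)\to u_p$, $v(t)\to u$ and $u_p\to u$, uniformly and in energy. The uniqueness of $u$ is taken from the companion paper \cite{K2} (see \cite{DD} for the Laplacian). Thus the two iterated limits agree. The proofs rely on compactness and give no rates.

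The later results known to us keep $p$ fixed. Arendt and Daners \cite{AD} found the range of $a$ in which $u_p$ exists for rough domains and weights. Constantin, Santos and Warnault \cite{CSW} and Galise and Kitano \cite{GK} treated nonlinear nonlocal operators with a smooth refuge; stabilization, without a rate, is proved in \cite{CSW}.

Our standing hypotheses are only these.
\begin{enumerate}
\item[(A1)] $b\ge0$ is a bounded Borel function on $D$, and $F:=\{b>0\}$ has positive measure.
\item[(A2)] $\varphi\in L^2(D)$, $\varphi\ge0$ and $\varphi\ne0$.
\end{enumerate}
Let $\lambda_1$ be the principal Dirichlet eigenvalue of $-\Delta^\alpha$ in $D$, and let $\lambda_*\le\infty$ be the infimum of the Rayleigh quotient over functions vanishing on $F$. Under (K), $\lambda_*$ is the principal eigenvalue of $D_0$. We assume that $\lambda_1<a<\lambda_*$. Errors are measured in the energy norm $\|\cdot\|_H$ and in Thompson's metric $\rho(f,g)=\|\log(f/g)\|_\infty$, which on bounded sets dominates the uniform distance.

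We first show (Theorem \ref{th.time}) that, with $v_\infty=v$ and $u_\infty=u$,
\begin{equation}\label{eq.i1}
\sup_{2\le p\le\infty}\Big(\rho(v_p(t),u_p)+\|v_p(t)-u_p\|_H^2\Big)\le Ce^{-\gamma t},\qquad t\ge\delta>0.
\end{equation}
Next (Theorem \ref{th.main}), with no further assumption,
\begin{equation}\label{eq.i2}
\sup_{t\ge\delta}\|v_p(t)-v(t)\|_H\to0\quad\mbox{as }p\to\infty .
\end{equation}
In particular, $p$ and $t$ may tend to infinity together in any manner. The convergence \eqref{eq.i2} is false for $a=\lambda_1$ and for $a\ge\lambda_*$ (Proposition \ref{prop.range}).

Uniform convergence is governed by a linear problem. Let $W_k$ solve $-\Delta^\alpha W_k+kbW_k=1$ in $D$, with $W_k=0$ in $D^c$, and put
\begin{equation}\label{eq.eps}
\omega(k)=\|W_k\|_{L^\infty(F)},\qquad \varepsilon_p=\inf_{k\ge p}\Big(\omega(k)+\frac{\log k}{p}\Big).
\end{equation}
If $\omega(k)\to0$, then \eqref{eq.i2} also holds in the metric $\rho$. For an explicit class of data, which contains all $\varphi\le1$, we obtain
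\begin{equation}\label{eq.i3}
\rho(u_p,u)\le\sup_{t\ge0}\rho(v_p(t),v(t))\le C\varepsilon_p .
\end{equation}
Under (K) one always has $\omega(k)\to0$. If, in addition, some negative power of $b$ is integrable over $F$, then the error on $[\delta,\infty)$ is $O(\log p/p)$ for all the data allowed in \cite{K1} (Corollary \ref{cor.K}).

Finally, we prove that $\varepsilon_p$ is the true order of the error (Theorem \ref{th.sharp}). Suppose that $\lambda_*<\infty$ and that $b$ is bounded away from zero near $\partial D$. Then the last inequality in \eqref{eq.i3} can be reversed, up to a constant, for every $a$ and suitable large data. Hence uniform convergence holds for all data \emph{if and only if} $\omega(k)\to0$; it can fail for smooth $b$. For $a$ close to $\lambda_*$ we also get $\|u_p-u\|_\infty\asymp\varepsilon_p$. If moreover $D_0$ is of class $C^{1,1}$ and $b\asymp\dist(\cdot,D_0)^\beta$ outside $D_0$, then
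\begin{equation}\label{eq.i4}
\lim_{p\to\infty}\frac{p}{\log p}\,\sup_{t\ge0}\rho(v_p(t),v(t))=\lim_{p\to\infty}\frac{p}{\log p}\,\rho(u_p,u)=1+\frac\beta\alpha .
\end{equation}
Under (K) alone the convergence can be arbitrarily slow. We claim no lower bound for solutions of small mass.

The upper bounds come from explicit subsolutions, which are convex combinations of a solution and the ground state. As in \cite{K1}, intrinsic ultracontractivity takes the place of the Hopf lemma. That concavity and order produce contraction in the metric $\rho$ is a classical idea \cite{Kr,Th,Du}; see also \cite{GQ}. The point here is that the contraction rate comes from the instability of zero, and so does not depend on $p$. Error bounds for other penalizations of obstacle problems, with a penalty acting on the whole domain, can be found in \cite{Ja,CFL}. For the lower bound we use the fact that mass in the refuge feeds every point of $D$ through jumps. The same mechanism is behind the blow-up results of \cite{CSW,GK}.

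\section{Preliminary results}\label{sec2}

Functions on $D$ are extended by zero, and inequalities between functions hold a.e. We write $|A|$ for the Lebesgue measure of $A$, $\|\cdot\|_q$ for the norm of $L^q=L^q(D)$, and $(\cdot,\cdot)$ for the scalar product of $L^2$. For $f,g\ge0$ we set $\rho(f,g)=\inf\{r\ge0:e^{-r}g\le f\le e^rg\}$. Then
\begin{equation}\label{eq.rho}
|f-g|\le\rho(f,g)\,(f\vee g).
\end{equation}

\subsection{The Dirichlet form and its semigroup}
Let $H$ be the closure of $C_c^\infty(D)$ in $H^\alpha(\BR^d)$, equipped with
\[
\EE(f,g)=\frac{c_{d,\alpha}}2\iint_{\BR^d\times\BR^d}\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{d+2\alpha}}\,dx\,dy,\qquad\|f\|_H^2=\EE(f,f),
\]
where $c_{d,\alpha}>0$ is the usual normalizing constant. This is a Dirichlet form \cite{FOT}, and $H$ is compactly embedded in $L^2$. We denote the associated positive operator by $L$ and put $P_t=e^{-tL}$. For $f\in H$ and $g\in L^2$, the inequality $Lf\le g$ means that $\EE(f,\zeta)\le(g,\zeta)$ whenever $0\le\zeta\in H$. For $f\in H$ and a constant $m\ge0$,
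\begin{equation}\label{eq.markov}
(f-m)^+\in H,\qquad\EE(f,(f-m)^+)\ge\|(f-m)^+\|_H^2 .
\end{equation}
Since $\EE(f^+,f^-)=-c_{d,\alpha}\iint f^+(x)f^-(y)|x-y|^{-d-2\alpha}dx\,dy$, we also have
\begin{equation}\label{eq.jump}
\EE(f,f^+)\ge\nu\|f^+\|_1\|f^-\|_1,\qquad\nu:=c_{d,\alpha}(\operatorname{diam}D)^{-d-2\alpha}.
\end{equation}

Let $X$ be the isotropic $2\alpha$-stable process and $\tau_D$ its exit time from $D$. For $k\ge0$, the Feynman--Kac formula \cite[Theorem 6.1.1]{FOT} reads
\begin{equation}\label{eq.FK}
P^k_tf(x):=e^{-t(L+kb)}f(x)=\BE_x\Big[e^{-k\int_0^tb(X_s)\,ds}f(X_t);\ t<\tau_D\Big].
\end{equation}
The kernel of $P_t$ is bounded, continuous and strictly positive on $D\times D$. The first eigenvalue $\lambda_1>0$ of $L$ is simple, with an eigenfunction $\psi_1>0$ which we normalize by $\|\psi_1\|_\infty=1$. For every bounded open set $D$ and every $t>0$ there is $c_t$ such that
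\begin{equation}\label{eq.IU}
c_t^{-1}(f,\psi_1)\psi_1\le P_tf\le c_t(f,\psi_1)\psi_1,\qquad f\ge0 .
\end{equation}
The upper bound is Kulczycki's theorem on intrinsic ultracontractivity \cite{Ku} (see also \cite{Gr}), and it implies the lower bound by \cite[Theorem 3.2]{DS}.

\subsection{The obstacle}\label{sec.obs}
When $F$ is rough, part of $\{b=0\}$ may be too thin to serve as a refuge. Let $H_F=\{f\in H:f=0\mbox{ on }F\}$. Choose $(g_n)$ dense in the unit ball of $H_F$, and set
\[
g_*=\sum_n2^{-n}|g_n|\in H_F,\qquad D_*=\{g_*>0\},\qquad\II=\infty\mbox{ on }D_*,\quad\II=1\mbox{ on }D\setminus D_* .
\]
Up to null sets, $D_*$ is the smallest set outside which all elements of $H_F$ vanish. Under (K), $D_*=D_0$. By considering $(f-1)^+$ we see that
\begin{equation}\label{eq.obst}
\mbox{for }f\in H:\qquad f\le\II\iff f\le1\mbox{ on }F .
\end{equation}
The set $\{f\in H:f\le\II\}$ is dense in $\{f\in L^2:f\le\II\}$. Indeed, if $f\le\II$ and $H\ni f_n\to f$ in $L^2$, then $f_n\wedge(1+Ng_*)=f_n-(f_n-Ng_*-1)^+$ belongs to the first set, and tends to $f$ when $n\to\infty$ and then $N\to\infty$.

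\subsection{Solutions and comparison}
For $1<p<\infty$ let $J_p(f)=\frac1{p+1}\int_Db\,(f^+)^{p+1}dx$. Let $J_\infty(f)=0$ if $f\le\II$, and $J_\infty(f)=\infty$ otherwise. We denote by $\WW_s$ the class of $w\in C([s,\infty);L^2)$ that are locally Lipschitz on $(s,\infty)$ and satisfy $w(t)\in H$ for a.e.\ $t$. For such $w$ we put
\[
\langle\cA w,\zeta\rangle=(w'-aw,\zeta)+\EE(w,\zeta),\qquad\zeta\in H .
\]
The inequality $\cA w\le g$ means that, for a.e.\ $t$, $\langle\cA w,\zeta\rangle\le(g,\zeta)$ whenever $0\le\zeta\in H$.

\begin{definition}
Let $p\in(1,\infty]$. The \emph{$p$-solution} with datum $\varphi$ is the function $v_p\in\WW_0$ such that $v_p(0)=\varphi$ (if $p<\infty$) or $v_p(0)=\varphi\wedge\II$ (if $p=\infty$), and for a.e.\ $t$,
\begin{equation}\label{eq.VI}
\langle\cA v_p,\xi-v_p\rangle+J_p(\xi)\ge J_p(v_p),\qquad\xi\in H .
\end{equation}
A \emph{steady state} is a $p$-solution independent of $t$. A \emph{$p$-subsolution} is a nonnegative $w\in\WW_s$, with $w(t)\in L^\infty$ for $t>s$, such that
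\[
\cA w\le-bw^p\quad(p<\infty),\qquad\qquad\cA w\le0\ \mbox{ and }\ w\le1\mbox{ on }F\quad(p=\infty).
\]
\end{definition}

Inequality \eqref{eq.VI} says that $v_p'+\partial\Phi_p(v_p)\ni av_p$, where $\Phi_p=\frac12\|\cdot\|_H^2+J_p$ (and $\Phi_p=\infty$ off $H$) is convex and lower semicontinuous on $L^2$. By \cite[Theorem 3.6, Proposition 3.12]{Br}, this inclusion has a unique solution for each initial value in the closure of $\{\Phi_p<\infty\}$. Moreover, $\sqrt t\,v_p'\in L^2(0,T;L^2)$, and $\Phi_p(v_p)$ is locally absolutely continuous on $(0,\infty)$ with derivative $(av_p-v_p',v_p')$. We record that, with $C_a$ depending only on $a$,
\begin{equation}\label{eq.smooth}
\int_0^1\Phi_p(v_p)\,dt\le C_a\|\varphi\|_2^2,\qquad\|v_p'(t)\|_2\le C_at^{-1}\|\varphi\|_2\quad\mbox{for a.e. }t\le1 .
\end{equation}
The first bound follows from \eqref{eq.VI} with $\xi=0$. Next, $\|v_p'\|_2^2+2\frac d{dt}\Phi_p(v_p)\le a^2\|v_p\|_2^2$. Integrating over $(s,1)$ and then over $s\in(0,1)$, we bound $\int_0^1t\|v_p'\|_2^2\,dt$. This gives the second bound, because $e^{-at}\|v_p'(t)\|_2$ is nonincreasing by the monotonicity of $\partial\Phi_p$. In particular $v_p\in\WW_0$. Under (K) these solutions are the weak solutions of \cite{K1}.

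\begin{lemma}\label{lm.comp}
Let $p\in(1,\infty]$, and let $v_p,\tilde v_p$ be $p$-solutions with data $\varphi,\tilde\varphi\ge0$.
\begin{enumerate}
\item[\rm(i)] $(v_p(t)-\tilde v_p(t))^+\le e^{at}P_t(\varphi-\tilde\varphi)^+$. In particular, $0\le v_p(t)\le e^{at}P_t\varphi$.
\item[\rm(ii)] $v_p$ is a $p$-subsolution, and $\cA v_p=-bv_p^p$ if $p<\infty$.
\item[\rm(iii)] If $w\in\WW_s$ is a $p$-subsolution, then $e^{-at}\|(w(t)-v_p(t))^+\|_2$ is nonincreasing on $[s,\infty)$.
\item[\rm(iv)] The function $t\mapsto\rho(v_p(t),\tilde v_p(t))$ is nonincreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y\in\WW_s$ and $\langle\cA y,y^+\rangle\le0$ for a.e.\ $t$, then $\frac12\frac d{dt}\|y^+\|_2^2\le a\|y^+\|_2^2$ by \eqref{eq.markov}, so $e^{-at}\|y^+\|_2$ is nonincreasing. We use this in (i) and (iii).

(i) Let $z=e^{at}P_t(\varphi-\tilde\varphi)^+$ and $y=v_p-\tilde v_p-z$. Then $\cA z=0$ and $y^+(0)=0$. Where $y>0$, the numbers $v_p-y^+$ and $\tilde v_p+y^+$ lie in $[\tilde v_p,v_p]$ and add up to $v_p+\tilde v_p$. By convexity, $J_p(v_p-y^+)+J_p(\tilde v_p+y^+)\le J_p(v_p)+J_p(\tilde v_p)$. Take $\xi=v_p-y^+$ in \eqref{eq.VI}, take $\xi=\tilde v_p+y^+$ in the inequality for $\tilde v_p$, and add. The result is $\langle\cA y,y^+\rangle\le0$, whence $y\le0$.

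(ii) By (i), $v_p(t)$ is bounded for $t>0$. If $p<\infty$, take $\xi=v_p\pm h\zeta$ with $\zeta\in C_c^\infty(D)$ and let $h\to0$. If $p=\infty$, take $\xi=v_p-\zeta$ with $0\le\zeta\in H$.

(iii) Let $y=w-v_p$. If $p<\infty$, then $\langle\cA y,y^+\rangle\le-(b(w^p-v_p^p),y^+)\le0$. If $p=\infty$, the choice $\xi=v_p\vee w$ gives $\langle\cA v_p,y^+\rangle\ge0$, and again $\langle\cA y,y^+\rangle\le0$.

(iv) For $r\ge0$, both $e^{-r}v_p$ and $e^{-r}\tilde v_p$ are $p$-subsolutions. Apply (iii).
\end{proof}

\section{Eigenvalues, torsion functions and a priori bounds}\label{sec3}

For $k\ge0$ let $W_k=(L+kb)^{-1}1=\int_0^\infty P^k_t1\,dt$, defined at every point by \eqref{eq.FK}. These functions decrease with $k$, and $W_0$ is bounded by \eqref{eq.IU}. Thus $\omega$ in \eqref{eq.eps} is nonincreasing, and $\varepsilon_p\to0$ if and only if $\omega(k)\to0$. We have
\begin{equation}\label{eq.W}
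\|W_k\|_H^2+k(bW_k,W_k)=\|W_k\|_1,\qquad P_t^kW_k\le W_k\le t+P^k_tW_k\quad\mbox{everywhere in }D.
\end{equation}
The first identity shows that $W_\infty:=\lim_kW_k$ belongs to $H_F$. If $b=0$ a.e.\ on a ball $B=B(z,R)\subset D$, then Getoor's formula \cite{Ge} gives, with $c=c(d,\alpha)>0$,
\begin{equation}\label{eq.ball}
W_\infty(x)\ge\BE_x\tau_B=c\,(R^2-|x-z|^2)^\alpha,\qquad x\in B.
\end{equation}

Let $\lambda_1[kb]$ be the first eigenvalue of $L+kb$, and let
\[
\lambda_*=\inf\{\|f\|_H^2:f\in H_F,\ \|f\|_2=1\},\qquad\inf\emptyset=\infty .
\]
The following lemma is a version of a known fact; compare \cite[Theorem 3.1]{K1} and \cite{AD,CSW}.

\begin{lemma}\label{lm.eig}
We have $\lambda_1[kb]\nearrow\lambda_*$ and $\lambda_*>\lambda_1$. If $\lambda_*<\infty$, there are $C_*>0$ and a nonzero $\psi_*\in H_F$ such that $L\psi_*\le\lambda_*\psi_*$ and $0\le\psi_*\le C_*(\psi_1\wedge W_\infty)$.
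\end{lemma}
\begin{proof}
Clearly $\ell:=\lim_k\lambda_1[kb]\le\lambda_*$, so we may assume that $\ell<\infty$. Let $f_k\ge0$ be first eigenfunctions with $\|f_k\|_2=1$. Since $\|f_k\|_H^2+k(bf_k,f_k)\le\ell$, a subsequence converges, weakly in $H$ and strongly in $L^2$, to some $\psi_*\in H_F$ with $\|\psi_*\|_2=1$ and $\|\psi_*\|_H^2\le\ell$. Hence $\lambda_*=\ell$. As $\psi_*$ is not a multiple of $\psi_1$, we get $\lambda_*>\lambda_1$. Finally, the inequalities $Lf_k\le\ell f_k$, $f_k\le e^\ell P_1f_k\le C\psi_1$ and $f_k\le\ell\|f_k\|_\infty W_k\le C\ell W_k$ pass to the limit.
\end{proof}

From here on, except in Proposition \ref{prop.range}, we assume that $\lambda_1<a<\lambda_*$. Fix any $p_0\in(1,2]$. Put $\kappa=(a-\lambda_1)/2$ and $c_0=1\wedge(\kappa/\|b\|_\infty)^{1/(p_0-1)}$. For $0<c\le c_0$ and $p_0\le p<\infty$,
\begin{equation}\label{eq.sub}
\cA(c\psi_1)=-2\kappa c\psi_1,\qquad b\,(c\psi_1)^p\le\kappa c\psi_1,\qquad c\psi_1\le1 .
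\end{equation}
Every $\varphi$ satisfying (A2) belongs to one of the classes
\[
\DD_M=\{\varphi\in L^2:\varphi\ge0,\ \|\varphi\|_2\le M,\ (\varphi\wedge1,\psi_1)\ge1/M\},\qquad M\ge1.
\]
Below, $\delta\in(0,1]$. Positive constants $c,C$ may depend on $D,\alpha,a,b,p_0,M,\delta$, but not on $p$, $t$, $k$ or $N$.

\begin{proposition}\label{prop.apriori}
Let $p\in[p_0,\infty]$, and let $v_p,\tilde v_p$ be $p$-solutions with data $\varphi,\tilde\varphi\in\DD_M$. For all $s,t\ge\delta$,
\begin{gather}
c\psi_1\le v_p(t)\le C\psi_1,\label{eq.two}\\
\rho(v_p(t),\tilde v_p(t))\le C\|\varphi-\tilde\varphi\|_1,\label{eq.lip}\\
\|v_p(t)-v_p(s)\|_\infty\le C|t-s|,\qquad\|v_p(t)\|_H^2+J_p(v_p(t))\le C,\qquad Lv_p(t)\le C,\label{eq.reg}\\
\|v_p(t)-\tilde v_p(s)\|_H^2\le C\|v_p(t)-\tilde v_p(s)\|_1 .\label{eq.en}
\end{gather}
In particular, all the functions $v_p(t)$, $t\ge\delta$, lie in a single class $\DD_{M'}$.
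\end{proposition}
\begin{proof}
{\bf Step 1.} Fix $n\ge1$ with $\lambda_1[nb]>a$, and let $K=n^{(p_0+1)/(p_0-1)}$. Then $ny^2\le y^{p+1}+K$ for $y\ge0$ and $p_0\le p<\infty$. Testing the equation with $v_p$, we obtain
\[
\tfrac12\tfrac d{dt}\|v_p\|_2^2+(\lambda_1[nb]-a)\|v_p\|_2^2\le K\|b\|_1 .
\]
For $p=\infty$ the same inequality follows from $\langle\cA v_p,v_p\rangle\le0$ and $n(bv_p,v_p)\le K\|b\|_1$. Hence $\|v_p(t)\|_2\le C$ for all $t\ge0$. By \eqref{eq.IU}, $v_p(t)\le e^{a\delta}P_\delta v_p(t-\delta)\le C\psi_1$ for $t\ge\delta$.

The function $e^{-\|b\|_\infty t}P_t(\varphi\wedge1)$ does not exceed $1$, so it is a $p$-subsolution. Hence $v_p(\delta)\ge c\psi_1$ by \eqref{eq.IU}, and we may take $c\le c_0$. By \eqref{eq.sub}, $c\psi_1$ is a $p$-subsolution too, and \eqref{eq.two} follows.

By Lemma \ref{lm.comp}(i) and \eqref{eq.IU}, $|v_p(\delta)-\tilde v_p(\delta)|\le C\|\varphi-\tilde\varphi\|_1\psi_1$. Together with \eqref{eq.two}, this proves \eqref{eq.lip} for $t=\delta$. Lemma \ref{lm.comp}(iv) extends it to $t\ge\delta$.

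{\bf Step 2.} The $L^2$ bound and \eqref{eq.smooth}, applied from arbitrary initial times, give $\|v_p'(t)\|_2\le C$ for a.e.\ $t\ge\delta/2$. Since
\[
|v_p(t)-v_p(s)|\le e^{a\delta/2}P_{\delta/2}|v_p(t-\delta/2)-v_p(s-\delta/2)|,
\]
we get the first bound in \eqref{eq.reg}. So for a.e.\ $t\ge\delta$ the set $\partial\Phi_p(v_p(t))$ contains a function $f$ with $\|f\|_\infty\le C$, namely $av_p-v_p'$. The graph of $\partial\Phi_p$ is closed under strong--weak limits, so such an $f$ exists for every $t\ge\delta$. That is,
\[
\EE(v_p(t),\xi-v_p(t))+J_p(\xi)-J_p(v_p(t))\ge(f,\xi-v_p(t)),\qquad\xi\in H .
\]
The choices $\xi=0$ and $\xi=v_p(t)-\zeta$, $\zeta\ge0$, give the other two bounds in \eqref{eq.reg}. For \eqref{eq.en}, take $\xi=\tilde v_p(s)$, exchange the roles of the two functions, and add.
\end{proof}

\section{Asymptotics as $t\to\infty$}\label{sec4}

The argument of this section treats finite and infinite $p$ together. It includes a short proof of the uniqueness of $u$, which was obtained under regularity assumptions in \cite{DD,K2}.

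\begin{theorem}\label{th.time}
For each $p\in(1,\infty]$ there is exactly one nonzero nonnegative steady state $u_p$. There is $\gamma=\gamma(D,\alpha,a,b,p_0)>0$ such that for all $p\in[p_0,\infty]$, $\varphi\in\DD_M$ and $t\ge\delta$,
\[
\rho(v_p(t),u_p)+\|v_p(t)-u_p\|_\infty+\|v_p(t)-u_p\|_H^2\le Ce^{-\gamma t}.
\]
\end{theorem}
\begin{proof}
{\bf Step 1.} Let $v_p,\tilde v_p$ be two $p$-solutions that satisfy \eqref{eq.two} on $[\delta,\infty)$, with constants $c\le c_0$ and $C$. Put
\[
w=c\psi_1,\qquad\gamma=\kappa c/C,\qquad\theta(t)=e^{-\gamma(t-\delta)},\qquad z=(1-\theta)\tilde v_p+\theta w .
\]
Since $\gamma\tilde v_p\le\kappa w$, it follows from \eqref{eq.sub} that
\[
\cA z=(1-\theta)\cA\tilde v_p-2\kappa\theta w+\gamma\theta(\tilde v_p-w)\le(1-\theta)\cA\tilde v_p-\kappa\theta w .
\]
If $p<\infty$, the right-hand side is at most $-b((1-\theta)\tilde v_p^p+\theta w^p)\le-bz^p$. If $p=\infty$, it is nonpositive, and $z\le1$ on $F$. Thus $z$ is a $p$-subsolution with $z(\delta)=w\le v_p(\delta)$. Hence $v_p\ge z\ge(1-\theta)\tilde v_p$. By symmetry and \eqref{eq.two},
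\begin{equation}\label{eq.contr}
\rho(v_p(t),\tilde v_p(t))\le\min\{\log(C/c),-\log(1-\theta(t))\}\le C'e^{-\gamma t},\qquad t\ge\delta .
\end{equation}

{\bf Step 2.} Apply \eqref{eq.contr} with $\tilde v_p=v_p(\cdot+h)$, $h>0$. It shows that $\log(v_p(t)/\psi_1)$ converges in $L^\infty$. So there is $u_p$ with $c\psi_1\le u_p\le C\psi_1$ and $\rho(v_p(t),u_p)\le C'e^{-\gamma t}$. Solutions depend continuously on their data by Lemma \ref{lm.comp}(i), so $u_p$ is a steady state. Any two nonzero nonnegative steady states lie in a common class $\DD_M$, and so they coincide by \eqref{eq.contr}. As $p_0$ is arbitrary, this covers all $p>1$. The bounds in $L^\infty$ and $H$ follow from \eqref{eq.rho} and \eqref{eq.en}.

It remains to free $\gamma$ from $M$ and $\delta$. Since $u_p$ does not depend on $\varphi$, all functions between $u_p/2$ and $2u_p$ lie in a class $\DD_{M_0}$, with $M_0$ independent of $p$, $M$ and $\delta$. By what we have proved, $v_p(T)\in\DD_{M_0}$ for some $T=T(M)$ independent of $p$. Now restart at time $T$, with $M_0$ and $1$ in place of $M$ and $\delta$.
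\end{proof}

\section{Obstacle problem and asymptotics as $p\to\infty$}\label{sec5}

In the rest of the paper $2\le p<\infty$, $v=v_\infty$ and $u=u_\infty$. The solutions $v_p$ and $v$ have the same datum $\varphi\in\DD_M$. For $s\ge0$ we put
\[
E_p(s)=\sup_{t\ge s}\rho(v_p(t),v(t)).
\]

\subsection{One-sided estimates}

\begin{proposition}\label{prop.low}
For all $t\ge0$,
\[
v_p(t)\ge\exp\Big(-\frac{\log p+C}p\Big)\,v(t).
\]
\end{proposition}
\begin{proof}
Let $B=\|b\|_\infty$ and $\theta=p^{-1/(p-1)}$, so that $\theta\ge\exp(-(\log p+1)/p)$. If $z\ge0$ and $z\le1$ on $F$, then $b(\theta z)^p\le\frac Bp\theta z$. Hence $\theta z$ is a $p$-subsolution whenever $z$ is an $\infty$-subsolution with $\cA z\le-\frac Bpz$. The choice $z=e^{-Bt/p}v$ gives $v_p\ge\theta e^{-Bt/p}v$, which settles the case $t\le1$.

By \eqref{eq.two}, there are $c_1\le1$ and $C_1$ such that $2c_1\psi_1\le v(t)\le C_1\psi_1$ for $t\ge1$. Let $K=\max\{2B,BC_1/(2\kappa c_1)\}$. For $p<2K$ the assertion follows from \eqref{eq.two}. For $p\ge2K$ take
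\[
z=\Big(1-\frac Kp\Big)v+\frac Kp\,c_1\psi_1,\qquad t\ge1 .
\]
Then $z\le(1-\frac K{2p})v\le e^{-B/p}v$, so $z\le1$ on $F$ and $\theta z(1)\le v_p(1)$. Moreover,
\[
\cA z\le-\frac{2\kappa Kc_1}p\psi_1\le-\frac Bp\,C_1\psi_1\le-\frac Bpz .
\]
Therefore $v_p\ge\theta z\ge\theta e^{-2K/p}v$ on $[1,\infty)$.
\end{proof}

\begin{proposition}\label{prop.up}
Suppose that $\varphi\le1+NW_\infty$ for some $N\ge1$. Then for all $k\ge p$ and $t\ge0$,
\[
v_p(t)\le\exp\Big(\frac{\log(k/p)}{p-1}+CN\omega(k)\Big)\,v(t).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lm.comp}(i) for $t\le1$ and \eqref{eq.two} for $t\ge1$, there is $N'=CN\ge N$ such that $av_p\le N'$ for all $t$. Let $m=(k/p)^{1/(p-1)}\ge1$. By convexity, $r^p\ge pm^{p-1}(r-m)=k(r-m)$ for $r\ge0$. Hence $y=v_p-N'W_k$ satisfies
\[
y'+Ly=av_p-N'-bv_p^p+kbN'W_k\le-kb(y-m),\qquad y(0)\le m .
\]
Testing with $(y-m)^+$ and using \eqref{eq.markov}, we find that $y\le m$ for all $t$. So $v_p\le m':=m+N'\omega(k)$ on $F$, and $v_p/m'$ is an $\infty$-subsolution. Since $W_\infty\in H_F$, we have $\varphi\le\II$, that is, $v(0)=\varphi$. Thus $v_p\le m'v\le me^{N'\omega(k)}v$.
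\end{proof}

The assumption of Proposition \ref{prop.up} is met by $v$ at every positive time.

\begin{lemma}\label{lm.prep}
For $s\ge\delta$ we have $v(s)\le1+CW_\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq.reg}, $Lv(s)\le C$. With this constant, $\zeta=(v(s)-CW_k-1)^+$ vanishes on $F$, so $\EE(W_k,\zeta)=\|\zeta\|_1$. Hence $\|\zeta\|_H^2\le\EE(v(s)-CW_k,\zeta)\le0$. Now let $k\to\infty$.
\end{proof}

\subsection{Convergence up to $t=\infty$}

\begin{theorem}\label{th.main}
Assume {\rm(A1)}, {\rm(A2)} and $\lambda_1<a<\lambda_*$, and let $\delta\in(0,1]$.
\begin{enumerate}
\item[\rm(i)] $\sup_{t\ge\delta}\|v_p(t)-v(t)\|_H\to0$ as $p\to\infty$.
\item[\rm(ii)] If $\varphi\le1+NW_\infty$ with $N\ge1$, then $E_p(0)\le CN\varepsilon_p$. For general $\varphi$, all $k\ge p$ and all $N\ge1$,
\begin{equation}\label{eq.gen}
E_p(\delta)\le C\Big(\frac{\log k}p+N\omega(k)+\|(\varphi-1-NW_\infty)^+\|_1\Big).
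\end{equation}
\item[\rm(iii)] If $\omega(k)\to0$ as $k\to\infty$, then $E_p(\delta)\to0$ for every $\varphi$.
\item[\rm(iv)] For $t\ge\delta$, $\ \|v_p(t)-v(t)\|_\infty+\|v_p(t)-v(t)\|_H^2\le CE_p(\delta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Step 1.} Convergence in $L^2$. By \eqref{eq.reg} and the Arzel\`a--Ascoli theorem, every sequence $p\to\infty$ has a subsequence along which $v_p\to w$ in $C([s,T];L^2)$ for all $0<s<T$. The limit belongs to $\WW_s$ for each $s>0$, each $w(t)$ is bounded, and $v_p(t)\to w(t)$ weakly in $H$. For $0\le\zeta\in H$ and $0<s<t$, the inequality
\[
(v_p(t)-v_p(s),\zeta)+\int_s^t\big(\EE(v_p,\zeta)-a(v_p,\zeta)\big)\,dr\le0
\]
passes to the limit, so $\cA w\le0$. The bound on $J_p$ in \eqref{eq.reg} gives, for $h>0$,
\[
\int_{\{v_p(t)>1+h\}}b\,dx\le C(p+1)(1+h)^{-p-1}\to0 .
\]
Hence $w(t)\le1$ on $F$, and $w$ is an $\infty$-subsolution. By \eqref{eq.obst}, $w(s)\le(e^{as}P_s\varphi)\wedge\II$, and the right-hand side tends to $v(0)$ in $L^2$ as $s\to0$. So $\|(w(s)-v(s))^+\|_2\to0$, and $w\le v$ by Lemma \ref{lm.comp}(iii). Proposition \ref{prop.low} gives $w\ge v$. Thus $v_p\to v$ in $C([\delta,T];L^2)$ for every $T$. By Theorem \ref{th.time},
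\[
\sup_{t\ge T}\|v_p(t)-v(t)\|_2\le\|v_p(T)-v(T)\|_2+Ce^{-\gamma T}.
\]
Consequently $\sup_{t\ge\delta}\|v_p(t)-v(t)\|_2\to0$.

{\bf Step 2.} Proof of (i). Take any $p_n\to\infty$ and $t_n\ge\delta$. By Proposition \ref{prop.low}, there are $\theta_n\to1$ such that $\zeta_n=v_{p_n}(t_n)-\theta_nv(t_n)\ge0$. By Step 1 and \eqref{eq.reg}, $\zeta_n\to0$ strongly in $L^2$ and weakly in $H$. Along a subsequence, $v(t_n)$ converges in $L^2$, and hence strongly in $H$ by \eqref{eq.en}. Since $Lv_{p_n}(t_n)\le C$, along this subsequence
\[
\|\zeta_n\|_H^2\le C\|\zeta_n\|_1-\theta_n\EE(v(t_n),\zeta_n)\to0 .
\]
The sequences $(p_n)$ and $(t_n)$ were arbitrary, so (i) follows.

{\bf Step 3.} Proof of (ii) and (iii). If $\varphi\le1+NW_\infty$, then Propositions \ref{prop.low} and \ref{prop.up} give $E_p(0)\le C(\frac{\log k}p+N\omega(k))$ for all $k\ge p$. This is the first part of (ii). In general, apply this bound to $\varphi_N=\varphi\wedge(1+NW_\infty)$, which lies in the same class $\DD_M$ as $\varphi$. Then use \eqref{eq.lip} for the exponents $p$ and $\infty$ to get \eqref{eq.gen}.

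For (iii), let $s=\delta/2$, and let $\tilde v_p$ be the $p$-solution with datum $v(s)$. By \eqref{eq.lip}, Lemma \ref{lm.prep} and (ii), for $t\ge\delta$,
\[
\rho(v_p(t),v(t))\le\rho(v_p(t),\tilde v_p(t-s))+\rho(\tilde v_p(t-s),v(t))\le C\|v_p(s)-v(s)\|_1+C\varepsilon_p .
\]
The right-hand side tends to zero by (i) and the assumption on $\omega$.

{\bf Step 4.} Proof of (iv). Let $f=v_p(t)$, $g=v(t)$ and $r=\rho(f,g)$. By \eqref{eq.two} and \eqref{eq.rho}, $r\le C$ and $\|f-g\|_\infty\le Cr$. The functions $f-e^{-r}g$ and $g-e^{-r}f$ take values in $[0,Cr]$. Since $Lf\le C$ and $Lg\le C$,
\[
e^{-r}\|f-g\|_H^2\le\EE(f,f-e^{-r}g)+\EE(g,g-e^{-r}f)\le Cr .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor.joint}
We have $\|u_p-u\|_H\to0$ and $\rho(u_p,u)+\|u_p-u\|_\infty+\|u_p-u\|_H^2\le C\varepsilon_p$. For every $\varphi$ satisfying {\rm(A2)}, $v_p(t)\to u$ in $H$ as $\min\{p,t\}\to\infty$, and
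\[
\rho(v_p(t),u)+\|v_p(t)-u\|_H^2\le C(\varepsilon_p+e^{-\gamma t}),\qquad t\ge\delta .
\]
\end{corollary}
\begin{proof}
Let $t\to\infty$ in Theorem \ref{th.main} with the datum $1$, and combine the result with Theorem \ref{th.time}.
\end{proof}

\begin{remark}
The statements of \cite{K1} that reach down to $t=0$ also follow. First, $\int_0^T\|v_p-v\|_H\,dt\to0$ by (i), because the integral over $(0,\delta)$ is $O(\sqrt\delta)$ by \eqref{eq.smooth}. Second, let $\varphi\in C_0(D)$, $\varphi\le\II$ and $h>0$. Then $b=0$ a.e.\ on the open set $\{\varphi>1\}$. By \eqref{eq.ball}, $W_\infty$ is bounded away from zero on the compact set $\{\varphi\ge e^h\}$. So $\rho(\varphi,\varphi_N)\le h$ for large $N$, and Lemma \ref{lm.comp}(iv) gives $E_p(0)\le2h+CN\varepsilon_p$. Hence $E_p(0)\to0$ if $\omega(k)\to0$.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{th.time} and \ref{th.main} use only that $\EE$ is a symmetric Dirichlet form with compactly embedded domain, that $\lambda_1>0$, and \eqref{eq.IU}. By \cite{DS}, they therefore apply to the Dirichlet Laplacian on a bounded Lipschitz domain as well.
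\end{remark}

\section{Estimates of the torsion functions}\label{sec6}

\subsection{Rough refuges}

\begin{proposition}\label{prop.dens}
Let $G=F\cup D^c$, and suppose that $|G\cap B(x,r)|\ge cr^d$ for all $x\in F$ and $r>0$. Then there is $\theta>0$ such that
\[
\omega(k)\le C\big(k^{-1/4}+|\{0<b<k^{-1/2}\}|\big)^\theta,\qquad k\ge1 .
\]
In particular, $\omega(k)\to0$.
\end{proposition}
\begin{proof}
Let $I=\int_FW_k\,dx>0$. Split $F$ according to whether $b<k^{-1/2}$. By \eqref{eq.W} and the Cauchy--Schwarz inequality, $I\le C(|\{0<b<k^{-1/2}\}|+k^{-1/4})$. So it suffices to prove that $\omega(k)\le CI^\theta$.

Let $Z$ have the law of $X_1$ under $\BP_0$. Its density is bounded, continuous and positive. For $r>0$ put $R(x)=\dist(x,F)+r$ and $Y_x=x+R(x)Z$. The ball $B(x,2R(x))$ contains a ball of radius $R(x)$ centred in $F$. Hence $\BP(Y_x\in G)\ge c_1$, with $c_1>0$ independent of $x$ and $r$. Choose $s\in(0,\alpha)$ so small that $\BE(1+|Z|)^s\le1+c_1/2$, and let $K=\sup_DW_k/R^s<\infty$. Since $R(Y_x)\le R(x)(1+|Z|)$,
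\[
\BE[W_k(Y_x);Y_x\notin G]\le KR(x)^s\big(\BE(1+|Z|)^s-c_1\big)\le(1-c_1/2)KR(x)^s .
\]
Also $\BE[W_k(Y_x);Y_x\in G]\le CIR(x)^{-d}$. By \eqref{eq.W} with $t=R(x)^{2\alpha}$ and by scaling, $W_k(x)\le R(x)^{2\alpha}+\BE W_k(Y_x)$. Dividing by $R(x)^s$, we obtain
\[
K\le\sup_DR^{2\alpha-s}+(1-c_1/2)K+CIr^{-d-s}.
\]
Take $r=I^{1/(d+s)}$, which is bounded in $k$. Then $K\le C$, and $\omega(k)\le Kr^s\le CI^{s/(d+s)}$.
\end{proof}

\begin{corollary}\label{cor.K}
Let $F=D\setminus\overline D_0$, where $D_0\subset D$ is a Lipschitz domain. Then $E_p(\delta)\to0$ for every $\varphi$ satisfying {\rm(A2)}. If moreover $\int_Fb^{-\sigma}dx<\infty$ for some $\sigma>0$, and $\varphi$ is bounded with $\varphi\le1$ on $F$, then $E_p(\delta)=O(\log p/p)$.
\end{corollary}
\begin{proof}
The uniform exterior cone condition for $D_0$ implies the assumption of Proposition \ref{prop.dens}, so the first claim follows from Theorem \ref{th.main}(iii). Under the integrability condition, Chebyshev's inequality gives $\omega(k)\le Ck^{-\theta'}$ for some $\theta'>0$. By \eqref{eq.ball}, $W_\infty\ge c\dist(\cdot,\partial D_0)^{2\alpha}$ in $D_0$. Hence the bounded function $(\varphi-1-NW_\infty)^+$ vanishes outside a layer of width $O(N^{-1/(2\alpha)})$ around $\partial D_0$, and its $L^1$ norm is $O(N^{-1/(2\alpha)})$. Now use \eqref{eq.gen} with $N=p^{2\alpha}$ and $k=p^n$, where $n\ge1$ and $n\theta'\ge2\alpha+1$.
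\end{proof}

\subsection{Smooth refuges}

\begin{lemma}\label{lm.touch}
Let $B\subset D$ be a ball on which $b=0$ a.e. Let $x_0\in D\cap\partial B$ be such that $|F\cap B(x_0,r)|>0$ for all $r>0$. Then there is $c>0$ such that, for all small $r$,
\[
kr^{2\alpha}\|b\|_{L^\infty(B(x_0,r))}\le1\quad\Longrightarrow\quad\omega(k)\ge cr^\alpha .
\]
\end{lemma}
\begin{proof}
Let $q_r$ be the transition density, at time $r^{2\alpha}$, of $X$ killed on leaving $B(x_0,r)\subset D$. By scaling, $q_r(x,y)\ge cr^{-d}$ for $x,y\in B(x_0,r/2)$. By \eqref{eq.W} and \eqref{eq.FK}, $W_k(x)\ge e^{-1}\int q_r(x,y)W_k(y)\,dy$. The set $B\cap B(x_0,r/2)$ contains a ball of radius $r/8$ at distance $r/8$ from $\partial B$, and on that ball $W_k\ge cr^\alpha$ by \eqref{eq.ball}. Hence $W_k\ge cr^\alpha$ on $B(x_0,r/2)$, which meets $F$ in a set of positive measure.
\end{proof}

\begin{proposition}\label{prop.smooth}
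Let $D_0$ be a $C^{1,1}$ domain with $\overline D_0\subset D$, and let $g:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Suppose that $b=0$ on $\overline D_0$ and $b\asymp g(\dist(\cdot,D_0))$ on $D\setminus\overline D_0$. Define $r_k$ by $kr_k^{2\alpha}g(r_k)=1$. Then $\omega(k)\asymp r_k^\alpha$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Note that $r_k\to0$. For the lower bound, apply Lemma \ref{lm.touch} to an interior tangent ball of $D_0$, with $r$ a small fixed multiple of $r_k$.

For the upper bound, let $T$ solve $-\Delta^\alpha T=1$ in $D_0$, with $T=0$ outside $D_0$. Then $T\in C^\alpha(\BR^d)$ by \cite[Proposition 1.1]{RS}. The function $\zeta=(W_k-T-\omega(k))^+$ vanishes a.e.\ outside $D_0$, so it lies in the closure of $C_c^\infty(D_0)$ \cite[Theorem 3.29]{Mc}. Thus $\EE(W_k-T,\zeta)=0$, and \eqref{eq.markov} gives $\zeta=0$. Consequently
\begin{equation}\label{eq.WT}
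W_k\le\omega(k)+C\dist(\cdot,D_0^c)^\alpha .
\end{equation}
Let $r=r_k$ and $U=\{\dist(\cdot,D_0)<r\}$. On $D\setminus U$ we have $kb\ge\mu:=c_2r^{-2\alpha}$, with $c_2>0$ independent of $k$. So $(L+\mu)W_k\le1+\mu\mathbf 1_UW_k$. The resolvent of $L$ is dominated by that of $X$. Hence, by scaling,
\[
W_k(x)\le\mu^{-1}+\BE[W_k(x+rY);\ x+rY\in U]\quad\mbox{for a.e. }x,
\]
where $Y$ is the position of $X$, started at $0$, at an independent exponential time of parameter $c_2$. The law of $Y$ has a density that is locally bounded away from zero, and $\BE|Y|^\alpha<\infty$. By the uniform exterior ball condition, for small $r$ and $x\notin\overline D_0$ the set $B(x,3r)\setminus U$ contains a ball of radius $r$. So $\BP(x+rY\in U)\le1-c_3$, with $c_3>0$ independent of $x$ and $k$. Together with \eqref{eq.WT}, this yields $\omega(k)\le Cr^{2\alpha}+(1-c_3)\omega(k)+Cr^\alpha$.
\end{proof}

\section{Optimality}\label{sec7}

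\subsection{Lower bound for the error}
In this subsection we add the following hypothesis, which involves no regularity of $D$, $b$ or $F$.
\begin{enumerate}
\item[(A3)] $\lambda_*<\infty$, and $b\ge b_0>0$ in $D\setminus K$ for some compact set $K\subset D$.
\end{enumerate}

\begin{lemma}\label{lm.A3}
Assume {\rm(A3)}.
\begin{enumerate}
\item[\rm(i)] $\omega(k)\ge ck^{-1/2}$ for $k\ge1$. If $F$ meets every ball contained in $D$ in a set of positive measure, then $\omega(k)\ge1/\lambda_*$ for all $k$.
\item[\rm(ii)] There is a compact set $K'\subset D$ such that $W_k\le C/k$ on $D\setminus K'$ for all $k>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $b\psi_*=0$, we have $(1,\psi_*)=\EE(W_k,\psi_*)\le\lambda_*(W_k,\psi_*)$. Hence $\|W_k\|_\infty\ge1/\lambda_*$. The formula $W_k=\int_0^\infty P_t(1-kbW_k)\,dt$ shows that $W_k$ has a version continuous in $D$. So if $F$ meets every ball in positive measure, then $\omega(k)=\|W_k\|_\infty\ge1/\lambda_*$.

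Otherwise $b=0$ a.e.\ on some ball in $D$. Let $B$ be the largest concentric ball in $D$ with this property. By (A3), $\overline B\subset K$. By maximality, some $x_0\in\partial B$ satisfies the assumption of Lemma \ref{lm.touch}. The choice $r=(k\|b\|_\infty)^{-1/(2\alpha)}$ gives the claim for large $k$, and $\omega$ is nonincreasing.

(ii) Take $0\le\chi_0\in C_c^\infty(D)$ with $\chi_0\ge\|W_0\|_\infty$ on $K$. Let $m=(1+\|L\chi_0\|_\infty)/(kb_0)$ and $\zeta=(W_k-\chi_0-m)^+$. Where $\zeta>0$, we have $b\ge b_0$ and $W_k>m$. Hence $\|\zeta\|_H^2\le(1-kbW_k-L\chi_0,\zeta)\le0$, and we may take $K'=\operatorname{supp}\chi_0$.
\end{proof}

The next lemma shows that a solution of large mass must overshoot the obstacle.

\begin{lemma}\label{lm.over}
Assume {\rm(A3)}. There are $\Lambda_0$ and $C_0$, depending only on $D$, $\alpha$ and $b$, with the following property. Let $s,\eta>0$, and let $v_p$ be a nonnegative $p$-solution such that
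\[
\|v_p(t)\|_1\ge\Lambda_0\quad\mbox{and}\quad v_p(t)\le1+\eta\ \mbox{ on }F,\qquad t\in[s,s+1].
\]
Then $\omega(e^{p\eta}/\eta)\le C_0\eta$.
\end{lemma}
\begin{proof}
Let $k=e^{p\eta}/\eta$. By convexity, $y^p\le1+k(y-1)^+$ for $0\le y\le1+\eta$. Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $K'$. For $t\in[s,s+1]$ set
\[
\Psi=(t-s)(\chi+W_k),\qquad\zeta=(\Psi-v_p)^+ .
\]
Where $\zeta>0$ we have $(v_p-1)^+\le(t-s)W_k$, and therefore $bv_p^p\le b+(t-s)kbW_k$. On this set,
\begin{align*}
(\Psi-v_p)'+L(\Psi-v_p)&=\chi+W_k+(t-s)(L\chi+1-kbW_k)-av_p+bv_p^p\\
&\le2+\|W_0\|_\infty+\|L\chi\|_\infty+\|b\|_\infty=:C_1 .
\end{align*}
Multiplying by $\zeta$, integrating and using \eqref{eq.jump}, we get
\[
\tfrac12\tfrac d{dt}\|\zeta\|_2^2+\nu\|(v_p-\Psi)^+\|_1\|\zeta\|_1\le C_1\|\zeta\|_1 .
\]
Let $\Lambda_0=\|1+W_0\|_1+C_1/\nu$. Then $\nu\|(v_p-\Psi)^+\|_1\ge C_1$. Since $\zeta(s)=0$, it follows that $\zeta\equiv0$. Thus $\chi+W_k\le v_p(s+1)$, which gives $W_k\le\eta$ on $F\cap K'$. Outside $K'$ we have $W_k\le C/k\le C\eta$ by Lemma \ref{lm.A3}(ii).
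\end{proof}

\begin{theorem}\label{th.sharp}
Assume {\rm(A1)--(A3)} and $\lambda_1<a<\lambda_*$. Let $\Lambda=2e^{\lambda_*}\Lambda_0$.
\begin{enumerate}
\item[\rm(i)] If $\|v(T)\|_1\ge\Lambda$ for some $T\ge2$, then $\sup_{t\ge1}\|v_p(t)-v(t)\|_\infty\ge c\varepsilon_p$ for large $p$.
\item[\rm(ii)] If $\|u\|_1\ge\Lambda$, then $\|u_p-u\|_\infty\asymp\rho(u_p,u)\asymp\varepsilon_p$ as $p\to\infty$.
\item[\rm(iii)] The assumption of {\rm(i)} holds for $\varphi=1+NW_\infty$ with $N$ large. There is $a_*<\lambda_*$ such that for $a\in(a_*,\lambda_*)$ the assumptions of {\rm(i)} and {\rm(ii)} hold for every $\varphi$.
\end{enumerate}
Consequently, $v_p\to v$ in $L^\infty([1,\infty)\times D)$ for every $\varphi$ if and only if $\omega(k)\to0$.
\end{theorem}
\begin{proof}
{\bf Step 1.} By Lemma \ref{lm.comp}(i), $\|v(t)\|_1\ge e^{-a}\|v(T)\|_1\ge2\Lambda_0$ for $t\in[T-1,T]$. By Proposition \ref{prop.low}, $\|v_p(t)\|_1\ge\Lambda_0$ on this interval when $p$ is large. Let
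\[
\eta_p=\sup_{T-1\le t\le T}\|(v_p(t)-1)^+\|_{L^\infty(F)}\le\sup_{t\ge1}\|v_p(t)-v(t)\|_\infty .
\]
We claim that, for any $q>0$,
\begin{equation}\label{eq.over}
\omega(k)\ge ck^{-1/(1+q)}\ \mbox{ for }k\ge1\quad\Longrightarrow\quad\liminf_{p\to\infty}\frac{p\,\eta_p}{\log p}\ge q .
\end{equation}
Indeed, Lemma \ref{lm.over} applies to every positive $\eta\ge\eta_p$, and $e^{p\eta}/\eta\ge p$. Under the assumption in \eqref{eq.over} it gives $\eta^qe^{p\eta}\ge c'>0$. For $0<q'<q$ and large $p$, this inequality fails for $\eta=q'\log p/p$. So $\eta_p>q'\log p/p$, which proves the claim.

By Lemma \ref{lm.A3}(i) we may take $q=1$. Hence $\eta_p\ge\log p/(2p)\ge1/p$ for large $p$. Choosing $k=e^{p\eta_p}/\eta_p\ge p$ in \eqref{eq.eps}, we obtain
\[
\varepsilon_p\le C_0\eta_p+\eta_p+\frac{\log p}p\le(C_0+3)\eta_p .
\]
This proves (i).

{\bf Step 2.} Letting $t\to\infty$ in Proposition \ref{prop.low}, we see that $\|u_p\|_1\ge\Lambda_0$ for large $p$. So Step 1, including \eqref{eq.over}, applies to the solutions $v_p\equiv u_p$, with $\eta_p=\|(u_p-1)^+\|_{L^\infty(F)}$. It gives $c\varepsilon_p\le\|u_p-u\|_\infty\le C\rho(u_p,u)$. Corollary \ref{cor.joint} completes the proof of (ii).

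{\bf Step 3.} By Lemma \ref{lm.eig}, $NC_*^{-1}e^{-\lambda_*t}\psi_*$ is an $\infty$-subsolution that starts below $1+NW_\infty$. For this datum, therefore, $\|v(2)\|_1\to\infty$ as $N\to\infty$.

Next, let $w=c_0\psi_1+N_a\psi_*$, where $N_a=\kappa c_0/(C_*(\lambda_*-a))$. Then $w=c_0\psi_1$ on $F$, and
\[
\cA w\le-2\kappa c_0\psi_1+N_a(\lambda_*-a)\psi_*\le-\kappa c_0\psi_1 .
\]
By \eqref{eq.sub}, $w$ is a $p$-subsolution for all $p\in[2,\infty]$. The solution with datum $w$ stays above $w$, so Theorem \ref{th.time} gives $u_p\ge w$. Hence
\begin{equation}\label{eq.blow}
\inf_{2\le p\le\infty}\|u_p\|_1\ge N_a\|\psi_*\|_1\to\infty\quad\mbox{as }a\nearrow\lambda_* .
\end{equation}
Since $\Lambda$ does not depend on $a$ and $v(T)\to u$ as $T\to\infty$, (iii) follows. The last assertion is a consequence of (i), (iii) and Theorem \ref{th.main}.
\end{proof}

\subsection{Exact rates and counterexamples}

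\begin{corollary}\label{cor.exact}
In the setting of Proposition \ref{prop.smooth}, let $a\in(a_*,\lambda_*)$, and let $\varphi\le1+NW_\infty$ for some $N$.
\begin{enumerate}
\item[\rm(i)] If $g(r)=r^\beta$ with $\beta\ge0$, then \eqref{eq.i4} holds.
\item[\rm(ii)] If $g(r)=\exp(-r^{-\beta})$ with $\beta>0$, then $\|u_p-u\|_\infty\asymp E_p(0)\asymp p^{-\alpha/(\alpha+\beta)}$.
\item[\rm(iii)] For every sequence $\tau_p$ strictly decreasing to $0$, one can choose $g$ so that $\|u_p-u\|_\infty\ge c\tau_p$ for all large integers $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Hypothesis (A3) holds in this setting, and $\rho(u_p,u)\le E_p(0)$ by Theorem \ref{th.time}.

(i) Let $q=1+\beta/\alpha\ge1$. By Proposition \ref{prop.smooth}, $\omega(k)\asymp k^{-1/(1+q)}$. Proposition \ref{prop.low} and Proposition \ref{prop.up} with $k=p^{1+q}$ give $E_p(0)\le(q\log p+O(1))/p$. Conversely, let $\eta_p=\|(u_p-1)^+\|_{L^\infty(F)}$. Since $u\le1$ on $F$, we have $\rho(u_p,u)\ge\log(1+\eta_p)$. By \eqref{eq.over}, this is at least $(q-o(1))\log p/p$.

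(ii) Here $\omega(k)\asymp(\log k)^{-\alpha/\beta}$. Minimizing in \eqref{eq.eps} gives $\varepsilon_p\asymp p^{-\alpha/(\alpha+\beta)}$. Apply Theorems \ref{th.main} and \ref{th.sharp}.

(iii) Choose $g$ with $g(\tau_p^{1/\alpha})\le e^{-p}$ for all integers $p$, and let $p$ be large. If $p\le k\le e^p$, then $r_k^\alpha\ge\tau_p$. If $k>e^p$, then $\log k/p>1$. So $\varepsilon_p\ge c\tau_p$, and Theorem \ref{th.sharp} applies.
\end{proof}

\begin{remark}
Uniform convergence can fail even for smooth $b$. Let $d\ge2$, let $0\le\chi\le1$ be a nonzero function in $C_c^\infty(D)$, and let $(x_n)$ be dense in $D$. Since $d>2\alpha$, scaling provides functions $0\le\chi_n\in C_c^\infty(D)$, equal to $1$ on open balls $B_n\ni x_n$, with $\sum_n\|\chi_n\|_H$ as small as we like. Then $(\chi-\sum_n\chi_n)^+$ is a nonzero element of $H$ that vanishes outside the compact nowhere dense set $S=\operatorname{supp}\chi\setminus\bigcup_nB_n$. Take a smooth $b\ge0$ on $\BR^d$ whose zero set is $S$. Then (A3) holds, and $\omega\ge1/\lambda_*$ by Lemma \ref{lm.A3}(i). Thus, for $a\in(a_*,\lambda_*)$, $u_p\to u$ in $H$ but not in $L^\infty$.
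\end{remark}

We finish by showing that the range of $a$ cannot be closed at either end.

\begin{proposition}\label{prop.range}
Assume {\rm(A1)} and {\rm(A2)}. If $a=\lambda_1$ or $a\ge\lambda_*$, then
\[
\inf_{2\le p<\infty}\ \sup_{t\ge1}\|v_p(t)-v(t)\|_2>0 .
\]
\end{proposition}
\begin{proof}
Let $a=\lambda_1$. As in the proof of Proposition \ref{prop.apriori}, $v(1)\ge c\psi_1$ for some $c\in(0,1]$. Since $c\psi_1$ is an $\infty$-subsolution, $v(t)\ge c\psi_1$ for all $t\ge1$. On the other hand, $\frac d{dt}(v_p,\psi_1)=-(bv_p^p,\psi_1)$, so $(bv_p^p,\psi_1)$ is integrable in time. Hence $v_p(t_n)\to0$ a.e.\ on $F$ along some $t_n\to\infty$. By Fatou's lemma, the supremum is at least $c\|\psi_1\|_{L^2(F)}$.

Let $a\ge\lambda_*$, and fix $p$. The $p$-solutions with parameter $a'\in(\lambda_1,\lambda_*)$ are $p$-subsolutions for the parameter $a$. So Theorem \ref{th.time} and \eqref{eq.blow} show that $\|v_p(t)\|_1\to\infty$. Take $N\ge1$ and $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\int_F\chi\,dx>0$. Repeat the proof of Lemma \ref{lm.over} with $\Psi=N(t-s)\chi$ and $C_1=N+N\|L\chi\|_\infty+\|b\|_\infty N^p$. It gives $v_p(s+1)\ge N\chi$ for all large $s$. Since $v\le1$ on $F$ and $N$ is arbitrary, the supremum is infinite.
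\end{proof}

\end{document}
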